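# Sharp Stability Criterion and BKT Temperature of 2D Spin-Orbit Coupled Fulde-Ferrell Superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the two-dimensional (2D) Rashba Fermi gas in an in-plane Zeeman field found Fulde-Ferrell (FF) states with positive phase stiffness. They inferred a finite Berezinskii-Kosterlitz-Thouless (BKT) temperature and a stable gapless phase. We treat both questions analytically at weak coupling, where the answers depend on the ratio $r$ of the two Fermi radii. For $r\ge3$ we prove that the superfluid density tensor, including amplitude relaxation, is positive at every field and every temperature below the pairing temperature $T_c$. We also bound $1/T_{\rm BKT}-1/T_c$ uniformly in the field. At zero temperature we obtain a necessary and sufficient condition for linear stability at all wave vectors. The gapless FF state is stable at every field exactly when $r\ge r_*$, where $2.24<r_*\le7/3$. For $r\le2$ it is always unstable, although its phase stiffness is positive.

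---

FF superfluids [1], whose pairs carry a net momentum, are fragile in two dimensions. Superfluidity there sets in at a BKT transition [2], at a temperature fixed by the superfluid density tensor. In an isotropic imbalanced gas the pair momentum can rotate freely, so the transverse component of this tensor vanishes [3].

Rashba spin-orbit (SO) coupling and an in-plane field pin the pair momentum. Xu and Zhang [4] and Cao *et al.* [5] found numerically that both components are then positive, for gapped and gapless states alike; see Ref. [6] for lattices. Xu and Zhang concluded that the gapless state is stable. Their test holds the pairing amplitude fixed, although the amplitude contributes to the superfluid density of an FF state [7]. It also probes only long wavelengths.

In Rashba superconductors the same state is called helical, and it competes with stripe order [8–11]. Dimitrova and Feigel'man [9] studied this competition and the BKT transition for nearly equal bands. Agterberg and Kaur [10] formulated the linear stability problem for unequal bands and solved it numerically. Recent 2D calculations, at fixed band asymmetry, find a first-order transition between gapped and gapless states [12] and a soliton lattice [13]. We know of no analytic criterion that covers all fields.

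In this Letter we solve the weak-coupling problem with amplitude and phase treated together. We obtain four results. 1) The FF free energy and its second variation have exact geometric forms at all temperatures. 2) For $r\ge3$, the superfluid density and $T_{\rm BKT}$ obey explicit lower bounds at all fields. 3) At $T=0$, one elementary inequality decides stability at all wave vectors, and positive stiffness does not imply it. 4) At any temperature, a mean phase stiffness of at least 70% of its zero-field ground-state value does guarantee stability.

We take the model of Ref. [4] without an out-of-plane field,
$$
H_s=\frac{\mathbf p^2}{2m}-\mu+\alpha(\boldsymbol\sigma\times\mathbf p)\cdot\mathbf e_z+h\sigma_x ,
$$
with contact attraction $U$, $h>0$ and $\hbar=k_B=1$. Let $\Delta_0$ and $T_{c0}=e^{\gamma_E}\Delta_0/\pi$ be the zero-field gap and pairing temperature. Weak coupling means $\Delta_0/E_F\to0$ at fixed, arbitrary $h/\Delta_0$ and $T/\Delta_0$.

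For $\mu\ne0$ there are two Fermi circles, with common speed $v=\sqrt{\alpha^2+2\mu/m}$ and radii $k_{1,2}=m|v\pm\alpha|$. Put
$$
r=\frac{k_1}{k_2}>1,\qquad \nu_\lambda=\frac{k_\lambda}{k_1+k_2},\qquad N_0=\frac{k_1+k_2}{4\pi v},\qquad J_0=\frac{N_0v^2}{4}.
$$
We measure the pair momentum by $\mathbf q=v\mathbf Q/2$. The field shifts the circles oppositely, so that circle $\lambda$ prefers $\mathbf q=\mathbf c_\lambda$, with $\mathbf c_{1,2}=\pm h\mathbf e_y$.

All theorems below concern the quasiclassical (Eilenberger) free energy that governs this limit [10,14]. For $\Delta e^{i\mathbf Q\cdot\mathbf r}$ its density is $N_0F$, where
$$
F=\frac{\Delta^2}{N_0U}-2\sum_\lambda\nu_\lambda\langle\!\langle\Omega-z\rangle\!\rangle_\lambda,\qquad z=\omega+i\mathbf a_\lambda\cdot\hat{\mathbf n},\qquad \Omega=\sqrt{z^2+\Delta^2}. \tag{1}
$$
Here $\mathbf a_\lambda=\mathbf q-\mathbf c_\lambda$, and $\langle\!\langle\cdot\rangle\!\rangle=2\pi T\sum_{\omega>0}{\rm Re}\langle\cdot\rangle$ combines the Matsubara sum with an average over directions $\hat{\mathbf n}$.

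In 2D this nonlinear free energy is an integral over a disk (Sec. S-1):
$$
F(\Delta,\mathbf q)=\frac1\pi\int_{|\mathbf u|<\Delta}W(\mathbf q+\mathbf u)\,d^2u,\qquad W(\mathbf q)=\int w(\mathbf b)\ln\frac{|\mathbf q-\mathbf b|}{\Delta_0}\,d^2b . \tag{2}
$$
The function $W$ is the inverse pair susceptibility of the normal state. It is the logarithmic potential of the positive unit charge $w(\mathbf b)=\sum_\lambda\nu_\lambda\kappa(\mathbf b-\mathbf c_\lambda)$. The kernel $\kappa$ has width of order $T$ and becomes a delta function at $T=0$. Pairing sets in at the temperature $T_c(h)$ where $\min W=0$.

The stiffness is $J_{ij}=J_0\rho_{ij}$, where $\rho_{ij}$ is the Hessian of $\min_\Delta F$ in $\mathbf q$. The phase-only stiffness $\rho^0_{ij}$ used in Refs. [4,5] is the Hessian at fixed $\Delta$. By Eq. (2), its mean $\bar\rho=(\rho^0_{xx}+\rho^0_{yy})/2$ equals the charge inside the disk. As in Ref. [4], we define $T_{\rm BKT}$ by
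$$
T=\frac\pi2J_0\sqrt{\rho_{xx}(T)\rho_{yy}(T)} . \tag{3}
$$
We write $Y(\Delta)=\int_0^\infty\frac{d\xi}{2T}\,{\rm sech}^2\frac{\sqrt{\xi^2+\Delta^2}}{2T}$ for the Yosida function.

**Theorem 1.** *Let $r\ge3$. For every $h$ and every $0\le T<T_c(h)$, $F$ has a unique minimizer. It has $\mathbf Q\parallel\mathbf e_y$ and*
$$
\rho_{xx}\ge\rho_{yy}\ge\gamma(r)\,[1-Y(\Delta)]>0, \tag{4}
$$
*where*
$$
\gamma(r)=\frac{r-1-(3r-1)x_r-2/\sqrt{r^2-4}}{r+1},\qquad x_r=\frac{1-\sqrt{1-4/r^2}}2 .
$$
*Equation (3) has a solution, and every positive solution obeys*
$$
\frac1{T_c}<\frac1{T_{\rm BKT}}\le\frac1{T_c}+\frac{5}{\pi\gamma J_0}. \tag{5}
$$
*Moreover,*
$$
\Big(1+\frac{8h^2}{\Delta_0^2}\Big)^{-1/(2r)}\le\frac{T_c}{T_{c0}}\le\Big(\frac{\Delta_0}{h}\Big)^{1/r}. \tag{6}
$$

The proof is in Secs. S-2 and S-3. Since $J_0$ is of order $E_F$, the ratio $T_{\rm BKT}/T_c$ tends to one uniformly in the field. Thus $T_{\rm BKT}$ falls only as $h^{-1/r}$. The corresponding $1/h$ law for $T_c$ with equal bands is due to Barzykin and Gor'kov [8].

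At $T=0$ the FF state can be written explicitly (Sec. S-2). The gapped state exists for $2\nu_1h\le\Delta_0$ and has $\Delta=\Delta_0$ and $\rho_{xx}=\rho_{yy}=1$. The gapless states have Bogoliubov Fermi surfaces on the smaller circle. They are parametrized by $a_2=\Delta\cosh\theta$ with $\theta>0$:
$$
\Delta=\Delta_0(\cosh\theta)^{-\nu_2},\qquad 2h=\Delta\Big(\cosh\theta+\frac1{r\cosh\theta}\Big), \tag{7}
$$
$$
\rho_{xx}=\nu_1+\frac{\nu_2}{\cosh^2\theta},\qquad \rho^0_{yy}=\nu_1-\frac{\nu_2}{\cosh^2\theta},\qquad \rho_{yy}=\nu_1\Big(1-\frac{r+2}{r^2\cosh^2\theta}\Big). \tag{8}
$$
These formulas reproduce the jump in the longitudinal component and the kink in the transverse one seen in Ref. [5].

The phase-only stiffness in Eq. (8) is positive for every $r>1$, so every gapless state passes the test of Ref. [4]. The relaxed stiffness is negative near $\theta=0$ when $r<2$. Within the plane-wave family, the first-order transition found in Ref. [12] therefore ends at $r=2$.

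To test all wavelengths, add $e^{i\mathbf Q\cdot\mathbf r}(u_+e^{i\mathbf p\cdot\mathbf r}+u_-^*e^{-i\mathbf p\cdot\mathbf r})$ to the order parameter and put $\mathbf P=v\mathbf p/2$. At any temperature the second variation is (Sec. S-4)
$$
\delta F=M(\mathbf P)|u_+|^2+M(-\mathbf P)|u_-|^2+\tfrac12K(\mathbf P)|u_++u_-|^2, \tag{9}
$$
$$
M(\mathbf P)=W(\mathbf q+\mathbf P)+\frac12\int_{-1}^1\frac{{\rm sgn}\,\tau}{1-\tau}\,w(\mathcal D_\tau)\,d\tau,\qquad K(\mathbf P)=\int_0^1\frac{\Delta}{A_\tau}\,w(\mathcal E_\tau)\,d\tau . \tag{10}
$$
Here $w(\cdot)$ is the charge in a region. The disk $\mathcal D_\tau$ has center $\mathbf q+\tau\mathbf P$ and radius $\Delta\sqrt{1-\tau^2}$. The ellipse $\mathcal E_\tau$ has center $\mathbf q$, semiaxis $A_\tau=\sqrt{\Delta^2+(1-\tau^2)P^2}$ along $\mathbf P$, and semiaxis $\Delta$ across it. We call a state *stable* if $\delta F\ge0$ for all $\mathbf p$ and $u_\pm$.

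**Theorem 2.** *At $T=0$ the gapped FF state is stable. The gapless state (7) is stable if and only if*
$$
(r-1)L\,\big[(r-1)L+rg\big]\ge\theta^2,\qquad L=\ln\cosh\theta,\qquad g=\frac{\arctan(\sinh\theta)}{\sinh\theta}. \tag{11}
$$
*Let $r_*$ be the smallest $r$ for which (11) holds for all $\theta$. Then $2.24<r_*\le7/3$, and:*

- *for $r\le2$, every gapless state is unstable;*
- *for $2<r<r_*$, the gapless state is unstable in a range of fields;*
- *for $r\ge r_*$, it is stable at every field.*

When (11) fails, an unstable mode has $\mathbf p=(2\Delta\sinh\theta/v)\,\mathbf e_y$, the wave vector that spans the Bogoliubov pocket. For $2<r<r_*$ this happens even though the relaxed stiffness is positive at all fields.

In terms of the band asymmetry $\delta=(r-1)/(r+1)$, the threshold lies between $0.38$ and $0.40$. Agterberg and Kaur [10], whose phase diagrams are for a spherical Fermi surface, reported that stripes disappear above $\delta=0.25$. In 2D the instability extends well beyond that value.

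The same analysis gives a valid stiffness test at finite temperature.

**Theorem 3.** *(a) At any $T$ and $r$, a stationary FF state with $\bar\rho\ge7/10$ is stable. This is false with $0.69$ in place of $7/10$.*

*(b) For $r\ge3$ and each $h$, the minimizer is stable in an interval of temperatures just below $T_c$. This interval contains $T_{\rm BKT}$ at sufficiently weak coupling.*

Theorems 2 and 3 are proved in Sec. S-5.

For an experiment, the control parameter is $\bar\alpha=\alpha K_F/E_F$, with $K_F=\sqrt{2\pi n}$ at density $n$. Counting the occupied states gives $\delta=\bar\alpha/\sqrt{4-\bar\alpha^2}$ for $\bar\alpha<\sqrt2$. For $\bar\alpha>\sqrt2$ the Fermi sea is an annulus and $\delta=2/\bar\alpha^2$. Hence:

| SO coupling | Conclusion |
|---|---|
| $2/\sqrt5\le\bar\alpha\le2$ | Theorems 1 and 3(b) apply |
| $0.75\le\bar\alpha\le2.23$ | The $T=0$ FF state is stable at all fields |
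| $\bar\alpha\le0.71$ or $\bar\alpha\ge2.29$ | The $T=0$ gapless state is unstable in a range of fields |

The value $\bar\alpha=1$ used in Ref. [4] gives $r=2+\sqrt3$ and $\gamma\approx0.275$, inside the stable window. SO coupling that is too strong, like coupling that is too weak, destabilizes the gapless state.

These results have definite limits. They concern weak coupling and an in-plane field, so they do not cover the crossover and topological regimes computed in Ref. [4]. Equation (3) uses the mean-field stiffness. Stability means linear stability, which does not exclude a first-order transition to a soliton lattice [13]. At temperatures covered by neither part of Theorem 3, we have proved only long-wavelength stability, Eq. (4).

To conclude, for $r\ge3$ the weakly coupled Rashba FF superfluid has a positive superfluid density tensor throughout its paired phase, and $T_{\rm BKT}$ stays close to $T_c$ at all fields. The stability of its gapless ground state is decided at a finite wave vector, by Eq. (11).

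---

# Supplementary Material

Section S-1 derives Eq. (2). Sections S-2 and S-3 prove Theorem 1. Section S-4 derives Eq. (10), and Sec. S-5 proves Theorems 2 and 3.

## S-1. DISK FORMULA AND THERMAL KERNEL

Take a centered ellipse $\mathcal E$ with semiaxes $A,A'$ and half-width $H$ in the direction $\hat{\mathbf n}$. Its chord at $\mathbf u\cdot\hat{\mathbf n}=e$ has length $2AA'\sqrt{H^2-e^2}/H^2$. Therefore, for ${\rm Re}\,z>0$,
$$
\frac1\pi\int_{\mathcal E}\frac{d^2u}{z+i\mathbf u\cdot\hat{\mathbf n}}=\frac{2AA'}{H^2}\big(\sqrt{z^2+H^2}-z\big). \tag{S1}
$$
For a disk, this turns Eq. (1) into the first part of Eq. (2), with $W=\sum_\lambda\nu_\lambda W_T(a_\lambda)$ and
$$
W_T(a)=\frac1{N_0U}-\langle\!\langle1/z\rangle\!\rangle=\frac1{N_0U}-2\pi T\sum_{\omega>0}\frac1{\sqrt{\omega^2+a^2}} .
$$
The usual cutoff is absorbed in $\Delta_0$. Then $W_T(0)=\ln(T/T_{c0})$, and $W_T(a)-\ln(a/\Delta_0)\to0$ as $a\to\infty$.

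Define $\kappa=\nabla^2W_T/2\pi$. The Fourier transform of $(\omega^2+a^2)^{-1/2}$ is $2\pi e^{-\omega\ell}/\ell$, so
$$
\hat\kappa(\ell)=\frac{\pi T\ell}{\sinh\pi T\ell}=\prod_{k\ge1}\Big(1+\frac{T^2\ell^2}{k^2}\Big)^{-1}.
$$
Each factor is the mean of $e^{-\xi_kT^2\ell^2/k^2}$ over a unit exponential variable $\xi_k$. Hence
$$
\kappa(a)=\mathbb E\big[(\beta/\pi)e^{-\beta a^2}\big],\qquad \frac1{4\beta}=T^2\sum_k\frac{\xi_k}{k^2}. \tag{S2}
$$
So $\kappa$ is positive, decreasing and normalized, which gives the second part of Eq. (2). This is a 2D analog of Maldague's thermal averaging [15], and it uses the Gaussian-mixture form of the logistic distribution [16].

Since $\nabla_{\mathbf a}^2=-\partial_z^2$ on functions of $z$, Eq. (S1) also gives
$$
\int_{\mathcal E}\kappa(\mathbf a+\mathbf u)\,d^2u=\Big\langle\!\!\Big\langle\frac{AA'}{(z^2+H^2)^{3/2}}\Big\rangle\!\!\Big\rangle. \tag{S3}
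$$
The standard Matsubara form of the Yosida function, Gauss's law and scaling give
$$
aW_T'(a)=1-Y(a),\qquad Y(a)=\mathbb E\,e^{-\beta a^2},\qquad T\partial_TW_T=Y. \tag{S4}
$$
We write $k_0=\pi\kappa(0)=7\zeta(3)/(2\pi T)^2$.

Next, $\partial F/\partial\Delta^2$ is the mean $C$ of $W$ on the circle $|\mathbf u|=\Delta$, and $\Delta\,\partial_\Delta C=\bar\rho\ge0$. Thus $F$ is convex in $\Delta^2$, the gap equation is $C=0$, and $F\ge\Delta^2W(\mathbf q)$. In particular, $\min F<0$ exactly when $\min W<0$.

Finally, we need the Borell-Brascamp-Lieb theorem [17] in the following form. If $\phi(\xi,u)>0$ is jointly convex, with $\xi\in\mathbb R$, then $\big(\int\phi^{-2}d\xi\big)^{-1}$ is convex in $u$. The function $\phi=\cosh(\sqrt{\xi^2+u}/2T)$ qualifies for $u\ge0$, because it is a power series in $\xi^2+u$ with positive coefficients.

Hence $1/Y$ is convex in $u=\Delta^2$. It equals $1$ at $u=0$ and has slope $k_0$ there. With $s=1-Y(\Delta)$, it follows that
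$$
s\ge\frac{k_0\Delta^2}{1+k_0\Delta^2},\qquad -u\,\partial_uY\ge Y(1-Y). \tag{S5}
$$

## S-2. BOUNDS ON THE SUPERFLUID DENSITY TENSOR

*One band.* Let $T>0$ and write $F=\sum_\lambda\nu_\lambda f(\Delta,a_\lambda)$. Let $\sigma(a)$ be the $\kappa$-charge in a disk of radius $\Delta$ centered at distance $a$. Define
$$
j=\partial_af,\qquad t=j/a,\qquad S=aj .
$$
From $\nabla^2f=2\sigma$ we get $\partial_a^2f=2\sigma-t$ and $\partial S/\partial a^2=\sigma$.

Given $\beta$, let $X,X'$ be independent Poisson variables with means $\beta\Delta^2$ and $\beta a^2$. Probabilities below include the average over $\beta$. The standard Poisson expansion of the noncentral $\chi^2$ distribution gives
$$
\sigma=\Pr(X>X'),\qquad S=\mathbb E[\min(X,X')/\beta]\le\Delta^2 .
$$
The second formula follows from the first by integrating in $a^2$. So $S$ increases with $a$, while $\sigma$ and its running mean $t$ decrease from the value $s$.

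Now set $\Delta=1$. At fixed $\beta$ we have $\mathbb E[X\varphi(X)]=\beta\,\mathbb E\varphi(X+1)$, and similarly for $X'$. This gives
$$
S=a^2\Pr(X>X')+\Pr(X'\ge X+2)=\Pr(X'>X)+a^2\Pr(X\ge X'+2),
$$
and $\partial S/\partial\Delta^2=\Pr(X'>X)$. Consequently
$$
t-\sigma=\frac{\Pr(X'\ge X+2)}{a^2},\qquad I\equiv j-\tfrac12\partial_\Delta j=a\Pr(X\ge X'+2).
$$

At fixed $\beta$, Markov's inequality for $X'(X'-1)$ gives
$$
\Pr(X'\ge n+2)\le\frac{\beta^2a^4}{(n+1)(n+2)} .
$$
Averaging over $n=X$ yields $\Pr(X'\ge X+2)\le a^4\Pr(X\ge2)$. By Eq. (S5),
$$
\Pr(X\ge2)=1-Y+u\,\partial_uY\le s^2 .
$$
Using also $\partial t/\partial a^2=(\sigma-t)/a^2$, and putting $x=sa^2$, we obtain
$$
0\le t-\sigma\le sx,\qquad t\ge s(1-x),\qquad S\ge x(1-x),\qquad 0\le I\le s\sqrt S. \tag{S6}
$$

*Two bands.* Since $j>0$, a stationary $\mathbf q$ lies between $\mathbf c_1$ and $\mathbf c_2$, with $a_1+a_2=2h$ and $rj_1=j_2$. A minimizer has $a_1\le a_2$, because otherwise exchanging the two distances lowers $F$.

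At a stationary point, $F_{\Delta\Delta}=2\bar\rho$ and $|F_{\Delta q_y}|=2|D|$, where $D=\nu_1I_1-\nu_2I_2$. Mixed derivatives involving $q_x$ vanish by symmetry. Hence
$$
\rho_{xx}=\sum_\lambda\nu_\lambda t_\lambda,\qquad \rho^0_{yy}=\sum_\lambda\nu_\lambda(2\sigma_\lambda-t_\lambda),\qquad \rho_{yy}=\rho^0_{yy}-\frac{2D^2}{\bar\rho}. \tag{S7}
$$
In particular, $\rho_{xx}\ge\rho_{yy}$.

Consider any stationary point with $a_1\le a_2$, and let $r\ge3$. From $ra_1t_1=a_2t_2\le a_2t_1$ we get $a_2\ge ra_1$. Therefore
$$
S_1=\frac{a_1}{ra_2}S_2\le\frac1{r^2}. \tag{S8}
$$
At $x=x_r$, Eq. (S6) gives $S\ge x_r(1-x_r)=1/r^2$. Since $S$ is strictly increasing, $x_1\le x_r$.

Equations (S6)–(S8) and $t_2\le t_1$ now give three estimates:
$$
\rho^0_{yy}/\nu_2\ge(r-1)t_1-2r(t_1-\sigma_1)\ge s\,[r-1-(3r-1)x_r],
$$
$$
\bar\rho/\nu_2\ge r\sigma_1\ge rs(1-2x_r)=s\sqrt{r^2-4},
$$
$$
|D|/\nu_2\le\max(rI_1,I_2)\le s .
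$$
Substitution in Eq. (S7) proves Eq. (4). The numerator of $\gamma$ increases with $r$ and equals $0.087$ at $r=3$, so $\gamma>0$.

*Uniqueness.* Divide the one-band inequalities by $\Delta^2$ and let $\Delta\to0$. The same argument then applies to $W$, with $s/\Delta^2\to k_0$ and $S/\Delta^2\to1-Y(a)$. Every critical point of $W$ on the half-segment $0\le a_1\le h$ is thus a nondegenerate minimum, and it satisfies
$$
1-Y(a_1)\le1/r^2. \tag{S9}
$$
So there is only one such point, and $\{W<0\}$ meets the half-segment in an interval. On that interval, every critical point of $\min_\Delta F$ is a strict minimum by Eq. (4). It too is therefore unique.

*Zero temperature.* Here $j=\min(a,\Delta^2/a)$ and $C=\sum_\lambda\nu_\lambda\ln[\max(\Delta,a_\lambda)/\Delta_0]$. The conditions $rj_1=j_2$ and $a_1\le a_2$ force $a_1<\Delta$.

If $a_2\le\Delta$, then $a_2=ra_1$ and $\Delta=\Delta_0$. This is the gapped state.

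If $a_2=\Delta\cosh\theta>\Delta$, then $a_1=\Delta/(r\cosh\theta)$, and $C=0$ gives Eq. (7). Inserting $\sigma_1=1$, $\sigma_2=0$ and $D=\nu_2/\cosh\theta$ in Eq. (S7) gives Eq. (8).

Differentiating Eq. (7) shows that $dh/d\theta$ has the sign of $\rho_{yy}$. For $r>2$, each field therefore has exactly one of these states. Also $\rho_{yy}\ge(r-2)/r\ge\gamma$ for $r\ge3$, which proves Eq. (4) at $T=0$.

## S-3. BKT TEMPERATURE

Let $W_{\min}(T)=\min W$. By Eqs. (S4) and (S9),
$$
T\,\partial_TW_{\min}=\sum_\lambda\nu_\lambda Y(a_\lambda)\ge\nu_1(1-r^{-2})=1-\frac1r\ge\frac23 .
$$
Below $T_c$, this gives $|W_{\min}|\ge\frac23\ln(T_c/T)\ge\frac23(1-T/T_c)$.

Since $\nabla^2W\le2k_0$, a trial disk of radius $R$ centered at the minimum of $W$ has $F\le R^2W_{\min}+k_0R^4/4$. Optimizing over $R$ gives $\min F\le-W_{\min}^2/k_0$. But $\min F\ge\Delta^2W_{\min}$, so $k_0\Delta^2\ge|W_{\min}|$. Equation (S5) then yields
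$$
s\ge\tfrac25\,(1-T/T_c).
$$
By Eq. (4), any solution of Eq. (3) satisfies $T\ge(\pi/5)\gamma J_0(1-T/T_c)$. This is Eq. (5). A solution exists because the right side of Eq. (3) is continuous, stays bounded away from zero as $T\to0$, and vanishes at $T_c$.

For the upper bound in Eq. (6), note that $W_T(a)\ge\max\{\ln(T/T_{c0}),\ln(a/\Delta_0)\}$ and $a_2\ge h$. At $T_c$, therefore,
$$
0\ge\nu_1\ln(T_c/T_{c0})+\nu_2\ln(h/\Delta_0).
$$

For the lower bound, integrate $aW_T'\le\min(k_0a^2,1)$ to get $W_T(a)-W_T(0)\le\frac12\ln(1+ek_0a^2)$. At $T_{c0}$ we have $4ek_0\Delta_0^2=7e^{1-2\gamma_E}\zeta(3)<8$. Since $W_T$ increases with $T$, for $T\le T_{c0}$
$$
W(\mathbf c_1)\le\nu_1\ln(T/T_{c0})+\tfrac12\nu_2\ln(1+8h^2/\Delta_0^2).
$$
The right side is negative whenever $T/T_{c0}$ is below the lower bound in Eq. (6). This completes the proof of Theorem 1. ∎

## S-4. FLUCTUATION MATRIX AT ALL WAVE VECTORS

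Put $\eta=\mathbf P\cdot\hat{\mathbf n}$. The linear response of the anomalous Green function at momentum $\mathbf Q+\mathbf p$ is given by Eq. (16) of Ref. [10] (arXiv numbering). In our notation it reads
$$
\frac{[2z(z-i\eta)+\Delta^2]\,u_+-\Delta^2u_-}{2\Omega(\Omega^2+\eta^2)} .
$$
Insert this in the linearized gap equation and use $1/(N_0U)=\sum_\lambda\nu_\lambda\langle\!\langle1/\Omega\rangle\!\rangle_\lambda$. The result is Eq. (9), with
$$
M=\sum_\lambda\nu_\lambda\Big\langle\!\!\Big\langle\frac{\eta(\eta+iz)}{\Omega(\Omega^2+\eta^2)}\Big\rangle\!\!\Big\rangle_\lambda,\qquad K=\sum_\lambda\nu_\lambda\Big\langle\!\!\Big\langle\frac{\Delta^2}{\Omega(\Omega^2+\eta^2)}\Big\rangle\!\!\Big\rangle_\lambda. \tag{S10}
$$

Define $G(\tau)=(z+i\eta\tau)^2+\Delta^2(1-\tau^2)$ and
$$
\Phi(\tau)=\frac{\Omega^2-iz\eta+(\Delta^2+\eta^2+iz\eta)\tau}{(\Omega^2+\eta^2)\sqrt{G(\tau)}} .
$$
Direct calculation gives $\Phi'=\Delta^2(1+\tau)G^{-3/2}$ and $\Phi(1)+\Phi(-1)=2/(z+i\eta)$. Hence
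$$
\frac{\eta(\eta+iz)}{\Omega(\Omega^2+\eta^2)}=\frac1\Omega-\Phi(0)=\frac1\Omega-\frac1{z+i\eta}+\frac12\int_{-1}^1\frac{{\rm sgn}\,\tau}{1-\tau}\,\frac{\Delta^2(1-\tau^2)}{G^{3/2}}\,d\tau .
$$
Summing over frequencies, directions and bands, and applying Eq. (S3), we find
$$
M=W(\mathbf q+\mathbf P)-C+\frac12\int_{-1}^1\frac{{\rm sgn}\,\tau}{1-\tau}\,w(\mathcal D_\tau)\,d\tau. \tag{S11}
$$
With $C=0$, this is the first part of Eq. (10). The second part follows from Eq. (S3) and
$$
\frac1{\Omega(\Omega^2+\eta^2)}=\int_0^1\frac{d\tau}{[\Omega^2+(1-\tau^2)\eta^2]^{3/2}} .
$$

Let $M_{s,a}=[M(\mathbf P)\pm M(-\mathbf P)]/2$. In the variables $u_+\pm u_-$, the form (9) is a positive multiple of the matrix
$$
\mathsf H=\begin{pmatrix}M_s+K&M_a\\M_a&M_s\end{pmatrix}.
$$
By Eqs. (S11) and (10), $\mathsf H$ is linear in $w$. It is therefore enough to know $\mathsf H$ for a point charge.

## S-5. STABILITY CRITERION

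*A point charge.* Set $\Delta=1$ and $\mathbf q=0$, and place a unit charge at $\mathbf b$. Write
$$
B=\sqrt{1+P^2},\qquad \Lambda=\ln B,\qquad g(P)=\frac{\arctan P}{P}.
$$
The charge lies in $\mathcal D_\tau$ when $B^2\tau^2-2(\mathbf P\cdot\mathbf b)\tau+b^2-1\le0$. Real roots $\tau_-\le\tau_+$ of this quadratic lie in $[-1,1]$ and obey
$$
B^2\tau_+\tau_-=b^2-1,\qquad B^2(1\mp\tau_+)(1\mp\tau_-)=|\mathbf b\mp\mathbf P|^2 .
$$
In Eq. (S11), $W(\mathbf P)-C=\ln|\mathbf b-\mathbf P|-\ln\max(b,1)$, and the integral is elementary.

For $b\le1$ the roots straddle zero. We find $M(\pm\mathbf P)=\Lambda$ and $K=g$, so
$$
\mathsf H_{\rm in}={\rm diag}(\Lambda+g,\Lambda)\ge0 .
$$
This proves that the gapped state is stable.

For $b=\cosh\theta>1$, choose the sign of $\mathbf P$ so that $\mathbf P\cdot\mathbf b\ge0$. Then $K\ge0$ and $M(\pm\mathbf P)=\ln(d_\mp/b)$, where
$$
d_\pm=\begin{cases}|\mathbf b\pm\mathbf P|,&\mathbf P\cdot\mathbf b\le B\sinh\theta,\\ B(1\pm\tau_-),&\mathbf P\cdot\mathbf b> B\sinh\theta.\end{cases} \tag{S12}
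$$

Put $R=\max(b,B)$ and $\Pi=\min(P,\sinh\theta)$. In the first case, $d_\pm^2=R^2+\Pi^2\pm2\,\mathbf P\cdot\mathbf b$ with $\mathbf P\cdot\mathbf b\le R\Pi$. The second case requires $P>\sinh\theta$, so $R=B$ and $B\tau_-\le\sinh\theta=\Pi$. In both cases
$$
M_s\ge-\chi\equiv\frac12\ln\frac{R^2-\Pi^2}{b^2},\qquad |M_a|\le\psi\equiv{\rm artanh}\frac\Pi R. \tag{S13}
$$

**Lemma.** *Let $r>1$ and $b=\cosh\theta$. Then $r\mathsf H_{\rm in}+\mathsf H(\mathbf b)\ge0$ for all $\mathbf P$ if and only if Eq. (11) holds.*

*Proof.* Take $\mathbf P\parallel\mathbf b$ with $P=\sinh\theta$. The charge at $\mathbf b$ lies outside every $\mathcal E_\tau$ with $\tau>0$, so it does not contribute to $K$. Also $d_\pm=e^{\pm\theta}$. The matrix has diagonal entries $(r-1)L+rg$ and $(r-1)L$, and off-diagonal entries of modulus $\theta$. Hence Eq. (11) is necessary.

For sufficiency, Eq. (S13) reduces the claim to $\chi/\Lambda<r$ together with
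$$
\Big(r-\frac\chi\Lambda\Big)\Big(r-\frac\chi{\Lambda+g}\Big)\ge\frac{\psi^2}{\Lambda(\Lambda+g)} .
$$
At $P=\sinh\theta$ we have $\chi=\Lambda=L$ and $\psi=\theta$, and this inequality is Eq. (11). It remains to show that each of the three ratios is largest at that point. We use
$$
P\,\partial_P\Lambda=1-e^{-2\Lambda},\qquad P\,\partial_P(\Lambda+g)=1-g\ge0 .
$$
The second identity also gives $\Lambda+g\ge1$.

For $P\ge\sinh\theta$, the quantities $\chi$ and $\psi$ decrease while the denominators increase. This settles that range.

For $P\le\sinh\theta$, the function $\chi=-\frac12\ln(1-P^2/b^2)$ is convex in $P^2$, and $\Lambda$ is concave in $P^2$. Both vanish at $P=0$, so $\chi/\Lambda$ increases. Since $\Lambda/(\Lambda+g)$ increases, so does $\chi/(\Lambda+g)$.

Finally, $\psi/P$ increases, while $\Lambda(\Lambda+g)/P^2$ is nonincreasing. Indeed, the logarithmic derivative of the latter with respect to $\ln P$ is
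$$
\frac{1-e^{-2\Lambda}}\Lambda+\frac{1-g}{\Lambda+g}-2\le\frac2{1+\Lambda}+\frac{2\Lambda}{1+\Lambda}-2=0 .
$$
The first term is bounded using $\tanh\Lambda\le\Lambda$. The second is at most $1-g\le\min(\Lambda,1)$. ∎

*Proof of Theorem 2.* A gapless state has charge $\nu_1$ inside the disk and charge $\nu_2$ at distance $\Delta\cosh\theta$. The Lemma therefore gives the criterion (11). Its left side increases with $r$, so it suffices to examine three values. Below, $g$ means $g(\sinh\theta)$.

(i) *Equation (11) fails for all $\theta>0$ at $r=2$.* We have $\arctan(\sinh\theta)=\int_0^\theta d\theta'/\cosh\theta'>\theta/\cosh\theta$. Thus, with $P=\sinh\theta$,
$$
P\,\partial_P(L+g)=1-g<1-\frac{\theta}{\sinh\theta\cosh\theta}=P\,\partial_P(\theta\coth\theta).
$$
Both functions equal $1$ at $\theta=0$, so $L+g<\theta\coth\theta$. Since $g$ decreases,
$$
\frac{d}{dL}(L^2+2Lg)<2\theta\coth\theta=\frac{d\theta^2}{dL}.
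$$
Integration gives $L(L+2g)<\theta^2$.

(ii) *It fails for some $\theta$ at $r=2.24$.* At $\cosh\theta=5$ we have $L=1.60944$, $g=0.27954$ and $\theta=2.29243$. The two sides of Eq. (11) are $5.232$ and $5.255$.

(iii) *It holds for all $\theta$ at $r=7/3$.* Integrating $\tanh\theta\ge\theta/\sqrt{1+\theta^2}$ gives $\theta^2\le L^2+2L$. It therefore suffices to show that $L+4g\ge18/7$.

The function $\varphi-3\sin\varphi/(2+\cos\varphi)$ vanishes at $\varphi=0$ and has derivative $(1-\cos\varphi)^2/(2+\cos\varphi)^2\ge0$. Taking $\tan\varphi=\sinh\theta$ gives $g\ge3/(1+2b)$, where $b=\cosh\theta$. Hence
$$
L+4g\ge\ln b+\frac{12}{1+2b}.
$$
The right side is smallest at $b=(5+\sqrt{24})/2$, where it exceeds $2.70>18/7$.

For $r>2$, every $\theta$ is realized by the minimizer at exactly one field (Sec. S-2). The three cases of Theorem 2 follow. ∎

*Proof of Theorem 3(a).* The charge inside the disk is $\bar\rho$, and the charge outside is $1-\bar\rho$. By linearity,
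$$
\mathsf H=\int_{b>1}w(\mathbf b)\Big[\tfrac73\mathsf H_{\rm in}+\mathsf H(\mathbf b)\Big]d^2b+\Big[\bar\rho-\tfrac73(1-\bar\rho)\Big]\mathsf H_{\rm in}.
$$
The first term is nonnegative by the Lemma and (iii). The second is nonnegative when $\bar\rho\ge7/10$. The unstable state in (ii) has $\bar\rho=\nu_1>0.69$. ∎

*Proof of Theorem 3(b).* Fix $h$ and let $T\uparrow T_c$, so that $\Delta\to0$. The expressions (S10) are smooth in $\mathbf P$ and $\Delta^2$. We treat small and large $P$ separately.

For small $P$,
$$
M_s=\frac{\mathbf P\cdot\rho^0\mathbf P}{2\Delta^2}+O(P^4),\qquad M_a=\mathbf P\cdot\nabla_{\mathbf q}C+O(P^3),\qquad K\ge g(P/\Delta)\,\bar\rho .
$$
The matrix $\rho^0/\Delta^2$ tends to the Hessian of $W$ at its minimum, which is positive definite by Sec. S-2. Equation (S10) also gives $K=\bar\rho\,[1+O(P^2)]$, and $\bar\rho/\Delta^2$ has a positive limit.

Stationarity says that the disk mean of $\nabla W$ vanishes. Its circle mean $\nabla_{\mathbf q}C$ is therefore $O(\Delta^2)$. With positive constants $c,c'$,
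$$
\det\mathsf H\ge c\,(P^4+P^2\Delta^2)-c'(P^2\Delta^4+P^6).
$$
So $\mathsf H>0$ for $0<P\le P_0$, once $P_0$ and $\Delta$ are small enough.

For $P\ge P_0$, the quantity $W(\mathbf q\pm\mathbf P)$ stays above a positive constant. This holds because at $T_c$ the function $W$ has a unique zero, at its minimum, and grows at infinity. The integral term in $M$ is bounded by $k_0\Delta^2$, because $w(\mathcal D_\tau)\le k_0\Delta^2(1-\tau^2)$. Hence $M(\pm\mathbf P)>0$ near $T_c$, and $K\ge0$ gives stability.

The resulting interval of $T/T_c$ depends only on $r$ and $h/\Delta_0$. By Eq. (5), it contains $T_{\rm BKT}/T_c$ when $J_0/T_c$ is large enough. ∎

## References

[1] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[2] V. L. Berezinskii, Sov. Phys. JETP **32**, 493 (1971); J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).

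[3] L. Radzihovsky and A. Vishwanath, Phys. Rev. Lett. **103**, 010404 (2009); S. Yin, J.-P. Martikainen, and P. Törmä, arXiv:1310.7618.

[4] Y. Xu and C. Zhang, arXiv:1407.3483.

[5] Y. Cao, X.-J. Liu, L. He, G.-L. Long, and H. Hu, arXiv:1410.0987.

[6] A. Julku, L. Liang, and P. Törmä, arXiv:1804.11063.

[7] R. Boyack, C.-T. Wu, B. M. Anderson, and K. Levin, arXiv:1702.05138.

[8] V. Barzykin and L. P. Gor'kov, Phys. Rev. Lett. **89**, 227002 (2002).

[9] O. Dimitrova and M. V. Feigel'man, Phys. Rev. B **76**, 014522 (2007).

[10] D. F. Agterberg and R. P. Kaur, Phys. Rev. B **75**, 064511 (2007), arXiv:cond-mat/0612216.

[11] K. Aoyama, Phys. Rev. B **109**, 024516 (2024).

[12] Z. Zhuang, D. Shaffer, J. Hasan, and A. Levchenko, arXiv:2510.18963.

[13] K. Mukasa and Y. Masaki, arXiv:2612.18925.

[14] M. Houzet and J. S. Meyer, Phys. Rev. B **92**, 014509 (2015).

[15] P. F. Maldague, Surf. Sci. **73**, 296 (1978).

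[16] D. F. Andrews and C. L. Mallows, J. R. Stat. Soc. B **36**, 99 (1974).

[17] C. Borell, Period. Math. Hungar. **6**, 111 (1975); H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976). For the marginal form used here, see V. H. Nguyen, arXiv:1404.4525.
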